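\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\nor}{nor}
\newcommand{\II}{\mathrm{I\hspace{-0.2mm}I}}
\newcommand{\Qt}{Q_{\mathrm{tan}}}
\newcommand{\Qn}{Q_{\mathrm{nor}}}
\newcommand{\Qc}{Q_{\mathrm{curv}}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Bray, Jauregui, and
Mars for the variation of the Hawking mass under uniformly area expanding
flows, which implies monotonicity for time flat surfaces. The proof
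differentiates the identity
$\langle\vec H,\vec H\rangle=-\dv_\Sigma\vec H$ and integrates over the
surface. It needs no evolution equation for the mean curvature and no
auxiliary hypersurface. We also shorten the proof of the known divergence
criteria for monotonicity.
\end{abstract}

\title[The variation of the spacetime Hawking mass]
{Time flat surfaces and a short derivation of the variation of the
spacetime Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work in a time oriented Lorentzian four-manifold with metric
$\langle\cdot,\cdot\rangle$ of signature $(-,+,+,+)$ and Levi-Civita
connection $\nabla$. The curvature conventions are
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. The Einstein tensor is
$G=\Ric-\frac12S\langle\cdot,\cdot\rangle$, where $S$ is the scalar
curvature.\footnote{The factor $\frac12$ is missing from the list of notation
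in the arXiv version of \cite[Theorem 1.13]{BJM}, but the tensor used there
is this one.} The dominant energy condition says that $G(X,Y)\ge0$ whenever
$X$ and $Y$ are future-causal.

Along a spacelike surface $\Sigma$, write $\tan$ and $\nor$ for the
tangential and normal projections. The second fundamental form is
$\vec\II(X,Y)=\nor\nabla_XY$, and its trace is the mean curvature vector
$\vec H$. The terminology below is that of \cite{TF,BJM}.

\begin{definition}
A smooth, closed, embedded spacelike surface is \emph{admissible} if $\vec H$
is spacelike at each point. On such a surface put $H=|\vec H|>0$ and
$\nu=-\vec H/H$, and let $\tau$ be the future unit timelike normal orthogonal
to $\nu$. The linear map of the normal bundle that exchanges $\nu$ and $\tau$
is denoted by $\vec v\mapsto\vec v^\perp$.
\end{definition}

\begin{definition}
A smooth family $\Sigma(s)$ of admissible surfaces is \emph{uniformly area
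expanding} if the area density satisfies $\partial_s\,dA=dA$ when the family
is parametrized so that its velocity $\vec\xi$ is normal.
\end{definition}

Such a parametrization always exists, since a tangential velocity on a closed
surface can be integrated to a family of diffeomorphisms. Because
$\partial_s\,dA=-\langle\vec H,\vec\xi\rangle\,dA$, the definition amounts to
\begin{equation}\label{eq:xi}
\vec\xi=\frac{\nu+\beta\tau}{H}=\vec I+\beta\vec I^\perp,
\qquad\text{where } \vec I=\frac{-\vec H}{\langle\vec H,\vec H\rangle},
\end{equation}
for a smooth function $\beta$.

\begin{definition}
For a closed spacelike surface of area $|\Sigma|$, the \emph{Hawking mass}
\cite{hawking} is
\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{(16\pi)^3}}
\left(16\pi-\int_\Sigma\langle\vec H,\vec H\rangle\,dA\right).
\]
\end{definition}

In a totally geodesic slice of nonnegative scalar curvature, the Hawking mass
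of connected surfaces does not decrease under inverse mean curvature flow.
This observation of Geroch \cite{geroch} underlies the proof of the
Riemannian Penrose inequality by Huisken and Ilmanen \cite{HI}. Spacetime
versions were studied in \cite{frauendiener,MMS,BHMS}. Bray and Jauregui
\cite{TF} then found a condition on the surface alone that gives monotonicity
for every spacelike velocity of the form (\ref{eq:xi}).

\begin{definition}
On an admissible surface let $\alpha_H(X)=\langle\nabla_X\nu,\tau\rangle$ for
tangent vectors $X$. The surface is \emph{time flat} if
$\dv_\Sigma(\alpha_H)=0$.
\end{definition}

\begin{theorem}[\cite{TF,BJM}]\label{thm:increasing}
Assume the dominant energy condition. The Hawking mass is nondecreasing along
any uniformly area expanding family of connected time flat surfaces with
$|\beta|\le1$.
\end{theorem}

This can be read off from the five lines of the formula below. The first is
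nonnegative because $\chi\le2$ for a connected surface, and the second
because $\tau$ and $\tau+\beta\nu$ are future-causal. The third and fourth
are nonnegative by the Cauchy--Schwarz inequality, and the fifth vanishes.

\begin{theorem}[Theorem 1.1 of \cite{TF}, Theorem 1.13 of \cite{BJM}]
\label{thm:main}
On each surface $\Sigma=\Sigma(s)$ of a uniformly area expanding family,
\begin{align*}
\sqrt{\frac{(16\pi)^3}{|\Sigma|}}\;\frac{d}{ds}m_H(\Sigma(s))
={}&4\pi\bigl(2-\chi(\Sigma)\bigr)\\
&+\int_\Sigma 2G(-\vec H^\perp,\vec\xi^\perp)\\
&+\int_\Sigma\Bigl[|\mathring\II_r|^2
 +2\beta\langle\mathring\II_r,\mathring\II_t\rangle
 +|\mathring\II_t|^2\Bigr]\\
&+\int_\Sigma2\left[\left|\frac{\nabla^\Sigma H}{H}\right|^2
 +2\beta\,\alpha_H\!\left(\frac{\nabla^\Sigma H}{H}\right)
 +|\alpha_H|^2\right]\\
&+\int_\Sigma2\beta\,\dv_\Sigma(\alpha_H).
\end{align*}
Here
\begin{itemize}
\item $\vec\xi$ and $\beta$ are as in \textup{(\ref{eq:xi})}, and $\chi$ is
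the Euler characteristic,
\item $\II_r=-\langle\vec\II,\nu\rangle$ and
$\II_t=-\langle\vec\II,\tau\rangle$, and a ring marks the trace-free part,
\item all integrals, here and below, are taken against $dA$.
\end{itemize}
\end{theorem}

No restriction is placed on $\beta$, and $\Sigma$ need not be connected or
orientable.

The proof in \cite{TF}, for spacelike $\vec\xi$, follows \cite{MMS} in using
the constraint equations on the hypersurface swept out by the flow. Bray,
Jauregui, and Mars \cite{BJM} gave two more proofs. One splits the flow
between a spacelike and a timelike hypersurface, using the evolution equation
of the mean curvature in the first and the Codazzi equation in the second.
The other, written for spheres, starts from a formula of Bray, Hayward, Mars,
and Simon \cite{BHMS}. That formula is derived by computing the variation of
$\vec\II$, tracing it, and decomposing the resulting second order operator in
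a null frame. More recently, Pe\~nuela Diaz
\cite[Section 2 and Proposition 4.9]{PD} obtained monotonicity from the
Euler--Lagrange operator of $\int\langle\vec H,\vec H\rangle$, which contains
the normal Laplacian of $\vec H$.

The aim of this note is to prove Theorem \ref{thm:main} without finding the
variation of the mean curvature (section \ref{sec:derivation}). When
$\langle\vec H,\vec H\rangle=-\dv_\Sigma\vec H$ is differentiated in $s$ and
integrated, the unknown derivative of $\vec H$ contributes exactly half of
the left side, and so can be absorbed. Three inner products remain, and they
are read off in the frame $\{\nu,\tau\}$. One computation covers every
$\beta$, with no auxiliary hypersurface, Codazzi equation, null frame, or
Laplacian. The only theorems quoted are the divergence theorem, the Gauss
equation for $\Sigma$, and the Gauss--Bonnet theorem. Section
\ref{sec:monotonicity} gives a brief proof of the further monotonicity
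criteria of \cite{BJM}.

The absorption step is borrowed from numerical analysis. Dziuk \cite{dziuk}
varied the Willmore energy in Euclidean space by differentiating the weak
definition of $\vec H$ and testing against $\vec H$; see also
\cite[Lemma 131]{BGN}. In the spacetime setting the closest work is
\cite{BHMS}. After an integration by parts, Lemma \ref{lem:absorb} below
carries the same information as Lemma 2 there, and (\ref{eq:curv}) is a case
of equation (21) there. Both are proved here directly. The contribution is
the shorter route, and the identities themselves are not new.

\section{The Divergence Derivation}
\label{sec:derivation}

Put $N=-\vec H=H\nu$. Let $e_1,e_2$ be an orthonormal basis of a tangent
plane of $\Sigma$, and write $\nabla_i=\nabla_{e_i}$. For any spacetime
vector field $Y$ along $\Sigma$, let
$\dv_\Sigma Y=\sum_i\langle\nabla_iY,e_i\rangle$. If $Y$ is normal, then
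\begin{equation}\label{eq:weingarten}
\langle\nabla_iY,e_j\rangle=-\langle Y,\vec\II(e_i,e_j)\rangle,
\end{equation}
so $\dv_\Sigma Y=\langle N,Y\rangle$. If $Y$ is tangent, then
$\int_\Sigma\dv_\Sigma Y=0$ by the divergence theorem. Hence
\begin{equation}\label{eq:div}
H^2=\dv_\Sigma N,
\qquad\text{and}\qquad
\int_\Sigma\dv_\Sigma Y=\int_\Sigma\langle N,Y\rangle
\quad\text{for every }Y.
\end{equation}

\begin{lemma}[The absorption lemma]\label{lem:absorb}
If a smooth family of admissible surfaces moves with normal velocity
$\vec\xi$, then
\[
-\int_\Sigma\partial_s(H^2)=2\int_\Sigma\bigl(\Qt-\Qn+\Qc\bigr),
\]
where
\begin{gather*}
\Qt=\sum_i\langle\tan\nabla_iN,\tan\nabla_i\vec\xi\,\rangle,\qquad
\Qn=\sum_i\langle\nor\nabla_iN,\nor\nabla_i\vec\xi\,\rangle,\\
\Qc=\sum_i\langle R(e_i,\vec\xi\,)N,e_i\rangle.
\end{gather*}
\end{lemma}

\subsection{Proof of the absorption lemma}

Parametrize the family locally by $F(x^1,x^2,s)$ with $\partial_sF=\vec\xi$,
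choosing the coordinates so that the vectors $e_i=\partial_iF$ are
orthonormal at the point and time considered. Covariant derivatives are taken
along the map $F$, so
\[
\nabla_se_i=\nabla_i\vec\xi,\qquad
\nabla_s\nabla_iN=\nabla_i\nabla_sN-R(e_i,\vec\xi\,)N.
\]
By (\ref{eq:weingarten}), $\langle\nabla_i\vec\xi,e_j\rangle$ is symmetric in
$i$ and $j$. The inverse of $g_{ij}=\langle e_i,e_j\rangle$ therefore
satisfies $\partial_sg^{ij}=-2\langle\nabla_i\vec\xi,e_j\rangle$ at this
point. Now differentiate $H^2=\sum_{i,j}g^{ij}\langle\nabla_iN,e_j\rangle$.
The factors $g^{ij}$, $\nabla_iN$, and $e_j$ contribute, in that order,
\[
\partial_s(H^2)
=-2\Qt+\bigl(\dv_\Sigma(\nabla_sN)-\Qc\bigr)+\bigl(\Qt+\Qn\bigr).
\]
Integrate over $\Sigma$. By (\ref{eq:div}),
\[
\int_\Sigma\dv_\Sigma(\nabla_sN)=\int_\Sigma\langle N,\nabla_sN\rangle
=\frac12\int_\Sigma\partial_s(H^2),
\]
and moving this term to the left side gives the lemma. \qed

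\subsection{Proof of Theorem \ref{thm:main}}

Since $\partial_s\,dA=dA$, we have $\frac{d}{ds}|\Sigma|=|\Sigma|$. The
product rule and the lemma give
\begin{align}
\sqrt{\frac{(16\pi)^3}{|\Sigma|}}\;\frac{d}{ds}m_H
&=\frac12\left(16\pi-\int_\Sigma H^2\right)
 -\int_\Sigma H^2-\int_\Sigma\partial_s(H^2)\nonumber\\
&=8\pi+\int_\Sigma\Bigl(2\Qt-2\Qn+2\Qc-\tfrac32H^2\Bigr).\label{eq:mdot}
\end{align}
It remains to insert $N=H\nu$ and $\vec\xi=(\nu+\beta\tau)/H$. We will use
that $\II_t=\mathring\II_t$ and
$|\II_r|^2=|\mathring\II_r|^2+\frac12H^2$, which hold because $\tr\II_t=0$
and $\tr\II_r=H$.

\medskip
\noindent\emph{The tangential term.}
By (\ref{eq:weingarten}), $\Qt=\langle\II_r,\II_r+\beta\II_t\rangle$, so
\begin{equation}\label{eq:tan}
2\Qt=H^2+2|\mathring\II_r|^2
+2\beta\langle\mathring\II_r,\mathring\II_t\rangle.
\end{equation}

\medskip
\noindent\emph{The normal term.}
Since $\{\nu,\tau\}$ is orthonormal with $\langle\tau,\tau\rangle=-1$, we
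have $\nor\nabla\nu=-\alpha_H\otimes\tau$ and
$\nor\nabla\tau=-\alpha_H\otimes\nu$ on $T\Sigma$. With $u=dH/H$, it follows
that
\begin{align*}
\nor\nabla N&=H\bigl[u\otimes\nu-\alpha_H\otimes\tau\bigr],\\
-\nor\nabla\vec\xi&=H^{-1}\bigl[(u+\beta\alpha_H)\otimes\nu
 +(\alpha_H+\beta u-d\beta)\otimes\tau\bigr].
\end{align*}
The inner product of these two lines is
\begin{equation}\label{eq:nor}
-\Qn=|u|^2+2\beta\langle\alpha_H,u\rangle+|\alpha_H|^2
-\langle\alpha_H,d\beta\rangle.
\end{equation}

\medskip
\noindent\emph{The curvature term.}
Let $\kappa=\langle R(e_1,e_2)e_2,e_1\rangle$. Taking traces in the basis
$\{e_1,e_2,\nu,\tau\}$ gives
\begin{align*}
G(\tau,\tau)&=\Ric(\tau,\tau)+\tfrac12S
 =\kappa+\sum_i\langle R(e_i,\nu)\nu,e_i\rangle,\\
G(\tau,\nu)&=\Ric(\tau,\nu)=\sum_i\langle R(e_i,\tau)\nu,e_i\rangle.
\end{align*}
Thus
$\Qc=G(\tau,\tau+\beta\nu)-\kappa=G(-\vec H^\perp,\vec\xi^\perp)-\kappa$.
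By the Gauss equation, the Gauss curvature $K$ of $\Sigma$ satisfies
$2K=2\kappa+H^2-|\II_r|^2+|\II_t|^2$. Therefore
\begin{equation}\label{eq:curv}
2\Qc=2G(-\vec H^\perp,\vec\xi^\perp)-2K+\tfrac12H^2
-|\mathring\II_r|^2+|\mathring\II_t|^2.
\end{equation}

\medskip
Substitute (\ref{eq:tan})--(\ref{eq:curv}) into (\ref{eq:mdot}). The
multiples of $H^2$ cancel. The Gauss--Bonnet theorem gives
$8\pi-\int_\Sigma2K=4\pi(2-\chi(\Sigma))$, and the divergence theorem gives
$-\int_\Sigma\langle\alpha_H,d\beta\rangle
=\int_\Sigma\beta\dv_\Sigma(\alpha_H)$. These account for the first and fifth
lines of Theorem \ref{thm:main}, and the remaining terms are the other three.
\qed

\section{Further criteria for monotonicity}
\label{sec:monotonicity}

Time flatness can be replaced by divergence conditions that involve $\beta$.
These follow from (\ref{eq:nor}) by completing a square, much as in equation
(29) of \cite{BHMS}.

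\begin{proposition}[Proposition 4.2 of \cite{BJM}]
Assume the dominant energy condition, and let $\Sigma(s)$ be a uniformly area
expanding family of connected surfaces with $|\beta|<1$. Let $f$ be a smooth
function on $(-1,1)$ with either $f'\le0$ everywhere or
$f'(x)\ge(1-x^2)^{-1}$ everywhere. If $\omega=\alpha_H-d(f\circ\beta)$ is
divergence free on each $\Sigma(s)$, then $m_H(\Sigma(s))$ is nondecreasing.
\end{proposition}

\begin{remark}
The form $\omega$ is the connection form of the frame obtained by boosting
$\{\nu,\tau\}$ through the hyperbolic angle $f\circ\beta$. The two families
of frames in \cite{BJM} correspond to $f=-\Theta$ and
$f=\operatorname{arctanh}+\,\Theta$, with $\Theta$ nondecreasing.
\end{remark}

\begin{proof}
The first three lines in Theorem \ref{thm:main} are nonnegative as before,
and the last two add up to $-2\int_\Sigma\Qn$. Put $V=f'\circ\beta$, so that
$\alpha_H=\omega+V\,d\beta$. By (\ref{eq:nor}),
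\begin{align*}
-\Qn&=|u+\beta\alpha_H|^2+(1-\beta^2)|\alpha_H|^2
 -\langle\alpha_H,d\beta\rangle\\
&=|u+\beta\alpha_H|^2+(1-\beta^2)|\omega|^2
 +V\bigl((1-\beta^2)V-1\bigr)|d\beta|^2
 +\langle\omega,d(q\circ\beta)\rangle,
\end{align*}
where $q$ is an antiderivative of $2(1-x^2)f'(x)-1$. The first three terms
are nonnegative by hypothesis. The last integrates to zero because
$\dv_\Sigma\omega=0$.
\end{proof}

\end{document}
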